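\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fL}{\mathfrak L}
\newcommand{\I}{\mathbb I}
\newcommand{\U}{\mathrm U}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Yi}{{}^\imath\mathscr Y}
\newcommand{\YiJ}{{}^\imath\mathscr Y_{\jmath}}
\newcommand{\K}{\mathscr K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
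\newcommand{\sfh}{\mathsf h}
\newcommand{\sfb}{\mathsf b}
\newcommand{\me}{\mathbf e}
\newcommand{\hf}{\tfrac12}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Quasi-split iYangians: commuting pairs and a reflection]{Quasi-split iYangians: commuting pairs and a reflection argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Huang and Lu on quasi-split iYangians: the minimalistic presentation, and the explicit realization as a right coideal subalgebra of the Yangian. For the first, we obtain the affine Serre relations of the twisted current algebra from commuting pairs with a semisimple member, so that no higher Drinfeld modes need to be reconstructed. For the second, we show that the possible errors in the relations span a space of positive height which is stable under a reflection reversing heights. All types are covered, including $\mathsf A_1$ and $\mathsf A_2$, and type $\mathsf A_{2n}$ with $n\geqslant2$ needs no separate argument.
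\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Drinfeld attached to every simple Lie algebra $\g$ a Hopf algebra $\Y$, the Yangian, which deforms $\U(\g[z])$ \cite{Dri85,Dri87}. An involution $\omega$ of $\g$ gives rise to coideal subalgebras of $\Y$, the twisted Yangians. These were first defined by R-matrices \cite{Ols92,MR02} and later in the $J$ presentation \cite{Mac02,BR17}.

Current presentations were found for split pairs in \cite{LWZ25a,LWZ25b} and for quasi-split pairs in \cite{LZ24}. The algebras $\Yi$ so defined are called iYangians. They satisfy a PBW theorem: $\gr\Yi$ is the enveloping algebra of the twisted current algebra $L=\g[z]^{\check\omega}$. For comparisons with R-matrix presentations outside type $\mathsf A$, see \cite{Reg26a,Reg26b}.

Following \cite{Lev93,GNW18} for Yangians and \cite{Lu26a} for split iYangians, Huang and Lu presented the quasi-split iYangians by generators of degrees zero and one \cite[Theorem~3.1]{HL26}. They then embedded $\Yi$ into $\Y$ and identified the image with a twisted Yangian in the $J$ presentation \cite[Theorem~3.4]{HL26}. Their proof of the first theorem recovers the relations among all current modes of $L$ by several interlocking inductions, with a second set of inductions in type $\mathsf A_{2n}$. Their proof of the second cancels cubic expressions in root vectors, and in types $\mathsf A_1$ and $\mathsf A_{2n}$ it passes to Gauss decompositions. Subsequently Lu \cite{Lu26b} proved a PBW theorem in the $J$ presentation for all symmetric pairs, from the affine Serre relations and the coproduct. He also recovered the finite presentation outside types $\mathsf A_1$ and $\mathsf A_2$, deriving the relations from the embedding and their completeness from the presentation of $L$.

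Our aim is to prove both theorems of Huang and Lu, in all their cases, by a shorter route.

For the minimalistic presentation, write $\g=\fk\oplus\fp$ for the eigenspace decomposition of $\omega$. The relations $[h_{i,1},h_{j,1}]=0$ say, classically, that the degree-one copy of a Cartan subspace $\fa\subset\fp$ is abelian. Cartan subspaces are conjugate, so the degree-one copies of two commuting elements of $\fp$ commute as soon as one of them is semisimple. Outside types $\mathsf A_1$ and $\mathsf A_2$, this gives all the affine Serre relations of $L$ in a few lines. In those two types, the extra relations of \cite{HL26} split into the missing Serre relations under the action of $\fk$.

For the embedding, grade $\Y$ by height. The proposed images of the $h_{i,1}$ visibly commute modulo positive height. The PBW theorem for $\Yi$ forces the span of their commutators to be stable under an inner automorphism which reverses heights. Hence that span is zero. The same argument handles the extra relations. It uses neither the coproduct nor a PBW theorem for twisted Yangians in the $J$ presentation.

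Several ingredients come from earlier work. The statements and the formulas for the embedding are those of \cite{HL26}. The passage to the associated graded algebra follows \cite{LWZ25b,Lu26a,HL26}. Kac's realization of $L$ was applied to twisted Yangians in \cite{Lu26b}. The link between the kernel of the bracket and commuting pairs goes back to Kostant \cite{Kos65}; see \cite{Pan01} for symmetric pairs. Terms of positive weight are discarded in \cite[Lemma~5.4]{Lu26a}, \cite[Lemma~6.1]{HL26} and \cite[\S7]{Lu26b}, and a related projection technique is used for quantum symmetric pairs \cite{Kol14}. Our contribution is the derivation of the Serre relations in \S\S\ref{ssec:generic}--\ref{ssec:small} and the reflection argument in \S\ref{ssec:reflection}.

No result of \cite{HL26,Lu26a,Lu26b} is assumed. About iYangians we quote only Theorem~\ref{thm:LZ}, which is taken from \cite{LZ24} and is also an input of \cite{HL26}. We do not revisit the estimates for Drinfeld currents which \cite{HL26} deduces from the embedding.

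Section~\ref{sec:pre} fixes notation and states the results we quote. The two theorems are formulated in Section~\ref{sec:main} and proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}. Appendix~\ref{app} matches our uniform formulas with those of \cite{HL26} in type $\mathsf A_{2n}$.

\section{Yangians and twisted Yangians}\label{sec:pre}

\subsection{Quasi-split symmetric pairs}
We work over $\mathbb C$. Let $\g$ be simple of type $\mathsf A_r$, $\mathsf D_r$ or $\mathsf E_6$, with Cartan matrix $(c_{ij})_{i,j\in\I}$, Cartan subalgebra $\h$, positive roots $\Phi^+$ and Chevalley generators $x_i^\pm,\xi_i$. The invariant form is normalized by $(\alpha_i,\alpha_j)=c_{ij}$. Let $\tau$ be a nontrivial diagram involution, except in type $\mathsf A_1$, where $\tau=\mathrm{id}$. The involution
\[
\omega(x_i^\pm)=-x_{\tau i}^\mp,\qquad \omega(\xi_i)=-\xi_{\tau i}
\]
has eigenspaces $\fk$ and $\fp$ for the eigenvalues $1$ and $-1$. Choose root vectors with $x_{\alpha_i}^\pm=x_i^\pm$, $(x_\alpha^+,x_\alpha^-)=1$ and $\omega(x_\alpha^\pm)=-x_{\tau\alpha}^\mp$. Sums over $\alpha$ run through $\Phi^+$. Put
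\[
b_\alpha=x_\alpha^+-x_{\tau\alpha}^-,\qquad y_\alpha=x_\alpha^++x_{\tau\alpha}^-,\qquad a_i=\xi_i+\xi_{\tau i}.
\]
The $a_i$ span $\fa=\h\cap\fp$. We have $\fk=(\h\cap\fk)\oplus\bigoplus_\alpha\mathbb Cb_\alpha$, $\fp=\fa\oplus\bigoplus_\alpha\mathbb Cy_\alpha$, and
\begin{equation}\label{eq:aby}
[a,b_\alpha]=\alpha(a)y_\alpha,\qquad [a,y_\alpha]=\alpha(a)b_\alpha\qquad(a\in\fa).
\end{equation}

Define $\rho\in\fa$ by $\alpha_i(\rho)=1$ for all $i$. The eigenvalues of $\ad\rho$ are called \emph{heights}. By induction on height, $\fk$ is generated by the $b_{\alpha_i}$ and the $\xi_i-\xi_{\tau i}$. By \eqref{eq:aby}, $\fp=\fa+[\fk,\fa]$, and $\fa$ is the centralizer of $\rho$ in $\fp$. Thus $\fa$ is a Cartan subspace. Let $K$ be the group generated by $\exp(\ad\fk)$. By \cite[Theorem~1]{KR71}, every semisimple element of $\fp$ is $K$-conjugate to an element of $\fa$.

In type $\mathsf A_{2n}$, let $N=2n+1$, $k'=N+1-k$, $x_i^+=\me_{i,i+1}$ and $x_i^-=\me_{i+1,i}$. Then $\omega$ is conjugation by $\sum_{k=1}^N(-1)^{n-k}\me_{kk'}$. The traceless part $\K$ of this matrix is therefore a central element of $\fk$. Explicitly,
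\[
\K=\K_++\K_0+\K_-,\qquad \K_+=\sum_{k=1}^n(-1)^{n-k}\me_{kk'},\quad \K_0=\tfrac1N\mathbf 1-\me_{n+1,n+1},\quad \K_-=\omega(\K_+).
\]
In the other types, put $\K=\K_\pm=\K_0=0$. Only positive even heights occur in $\K_+$. Set $\wp_i=\alpha_i(\K_0)$. Thus $\wp_n=1$ and $\wp_{n+1}=-1$ in type $\mathsf A_{2n}$, and all other $\wp_i$ vanish.

\subsection{Twisted current algebras}
Let $\check\omega(xz^r)=\omega(x)(-z)^r$, and grade $L=\g[z]^{\check\omega}=\fk\oplus\fp z\oplus\fk z^2\oplus\cdots$ by the degree in $z$. It contains the elements
\[
\sfh_{i,r}=(\xi_i-(-1)^r\xi_{\tau i})z^r,\qquad \sfb_{i,r}=(x_i^+-(-1)^rx_{\tau i}^-)z^r.
\]
We use the loop realization of affine Lie algebras in the following form.

\begin{thm}[{\cite[Theorems~8.5, 8.6 and 9.11]{Kac90}}]\label{thm:Kac}
There are an affine Cartan matrix $(a_{pq})$, a division of its nodes into white ones $(s_p=0)$ and black ones $(s_p=1)$, and $\mathfrak{sl}_2$-triples $(E_p,H_p,F_p)$ in $\g$ with the following properties.
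\begin{enumerate}
\item $[H_p,E_q]=a_{pq}E_q$ and $[E_p,F_q]=\delta_{pq}H_p$. The elements $E_p,F_p$ lie in $\fk$ if $p$ is white and in $\fp$ if $p$ is black.
\item The elements $E_pz^{s_p}$ generate a subalgebra $L^+\subset L$ containing all components of positive degree. Its defining relations are the Serre relations $\ad(E_pz^{s_p})^{1-a_{pq}}(E_qz^{s_q})=0$ for $p\ne q$.
\end{enumerate}
\end{thm}

For inner $\omega$, the $E_p$ are the simple root vectors and a lowest root vector, relative to a Cartan subalgebra in $\fk$ and a suitable positive system. The white nodes form the Dynkin diagram of $[\fk,\fk]$. For our pairs the diagrams are as follows; see \cite[Ch.~X, \S5]{Hel78}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
\g&\fk&\text{diagram}&\text{black nodes}\\ \hline
\mathsf A_r&\mathfrak s(\mathfrak{gl}_m\oplus\mathfrak{gl}_{r+1-m}),\ m=\lceil r/2\rceil&\mathsf A_r^{(1)}&0,\ m\\
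\mathsf D_r,\ r\geqslant5\text{ odd}&\mathfrak{so}_{r-1}\oplus\mathfrak{so}_{r+1}&\mathsf D_r^{(1)}&(r-1)/2\\
\mathsf D_r,\ r\geqslant4\text{ even}&\mathfrak{so}_{r-1}\oplus\mathfrak{so}_{r+1}&\mathsf D_r^{(2)}&(r-2)/2\\
\mathsf E_6&\mathfrak{sl}_2\oplus\mathfrak{sl}_6&\mathsf E_6^{(1)}&\text{the neighbor of }0\\ \hline
\end{array}
\]
Recall that $\mathsf A_r^{(1)}$ is a cycle and that $\mathsf D_r^{(2)}$ is a chain whose interior nodes are long. Outside types $\mathsf A_1$ and $\mathsf A_2$ we read off the one property that we need:
\begin{itemize}
\item[(P)] Every black node $p$ has at least two neighbors. They are white and pairwise nonadjacent, and $a_{pq}=-1$ for each neighbor $q$.
\end{itemize}

\subsection{Yangians}
Write $\{x,y\}=xy+yx$. The Yangian $\Y$ \cite{Dri87} is generated by $\xi_{i,r},x_{i,r}^\pm$ for $i\in\I$, $r\geqslant0$, subject to
\begin{gather}
[\xi_{i,r},\xi_{j,s}]=0,\qquad[\xi_{i,0},x_{j,s}^\pm]=\pm c_{ij}x_{j,s}^\pm,\qquad[x_{i,r}^+,x_{j,s}^-]=\delta_{ij}\xi_{i,r+s},\notag\\
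[\xi_{i,r+1},x_{j,s}^\pm]-[\xi_{i,r},x_{j,s+1}^\pm]=\pm\hf c_{ij}\{\xi_{i,r},x_{j,s}^\pm\},\label{eq:Yhx}\\
[x_{i,r+1}^\pm,x_{j,s}^\pm]-[x_{i,r}^\pm,x_{j,s+1}^\pm]=\pm\hf c_{ij}\{x_{i,r}^\pm,x_{j,s}^\pm\},\label{eq:Yxx}\\
\mathrm{Sym}_{r_1,\dots,r_m}\,\ad(x_{i,r_1}^\pm)\cdots\ad(x_{i,r_m}^\pm)(x_{j,s}^\pm)=0\qquad(i\ne j,\ m=1-c_{ij}).\label{eq:YS}
\end{gather}
We identify $\xi_{i,0},x_{i,0}^\pm$ with $\xi_i,x_i^\pm$. Filtering by the second index gives $\gr\Y=\U(\g[z])$. Let $\Y^0$ be the commutative subalgebra generated by the $\xi_{i,r}$. Let $\Y_{>0}$ and $\Y_{<0}$ be the sums of the eigenspaces of $\ad\rho$ with positive and negative eigenvalues, respectively.

Define a linear map $T:\h\to\Y^0$ by $T(\xi_i)=\xi_{i,1}-\hf\xi_i^2$. Then $[T(a),x_{j,r}^\pm]=\pm\alpha_j(a)x_{j,r+1}^\pm$. The $J$ presentation provides a linear map $J:\g\to\Y$ such that $J(x)$ has leading term $xz$ and $[x,J(y)]=J([x,y])$. The elements of $\g$ are primitive, and for $a\in\h$ we have
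\begin{align}
J(a)&=T(a)+\tfrac14\sum_\alpha\alpha(a)\{x_\alpha^+,x_\alpha^-\},\label{eq:J}\\
\Delta T(a)&=T(a)\otimes1+1\otimes T(a)-\sum_\alpha\alpha(a)\,x_\alpha^-\otimes x_\alpha^+.\label{eq:DT}
\end{align}
For these standard facts, see \cite{Dri87,GNW18,GRW19}.

\subsection{Twisted Yangians in $J$ presentation}
Let $C_\fk$ be the Casimir element of $\fk$. Since $(b_\alpha,b_\beta)=-2\delta_{\beta,\tau\alpha}$, we have $C_\fk\in-\hf\sum_\alpha b_\alpha b_{\tau\alpha}+\U(\h)$.

\begin{dfn}[\cite{Mac02,BR17,HL26}]
The twisted Yangian $\YiJ$ is the subalgebra of $\Y$ generated by $\fk$ and
\[
B(y)=J(y)-\tfrac14[y,C_\fk]-\tfrac18[y,\K]\qquad(y\in\fp).
\]
\end{dfn}

In type $\mathsf A_{2n}$ this is the algebra denoted $\YiJ(\K,\frac18)$ in \cite{HL26}. Note that $[x,B(y)]=B([x,y])$ for $x\in\fk$.

\subsection{iYangians}
Put $\gamma_{ij}^\pm=c_{ij}\pm c_{\tau i,j}$, so that $\gamma_{ij}^+=\alpha_j(a_i)$.

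\begin{dfn}[{\cite[Theorem~3.9]{LZ24}}]
The iYangian $\Yi$ has generators $h_{i,r},b_{i,r}$ for $i\in\I$, $r\geqslant0$, and relations
\begin{align}
&[h_{i,r},h_{j,s}]=0,\qquad h_{\tau i,0}=-h_{i,0},\label{eq:hh}\\
&[h_{i,0},b_{j,r}]=\gamma_{ij}^-b_{j,r},\label{eq:h0b}\\
&[h_{i,1},b_{j,r}]=\gamma_{ij}^+b_{j,r+1}+\hf\gamma_{ij}^-\{h_{i,0},b_{j,r}\},\label{eq:h1b}\\
&[h_{i,r+2},b_{j,s}]-[h_{i,r},b_{j,s+2}]\notag\\
&\qquad=\hf\gamma_{ij}^-\{h_{i,r+1},b_{j,s}\}+\hf\gamma_{ij}^+\{h_{i,r},b_{j,s+1}\}+\tfrac14c_{ij}c_{\tau i,j}[h_{i,r},b_{j,s}],\notag\\
&[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]=\hf c_{ij}\{b_{i,r},b_{j,s}\}-2\delta_{\tau i,j}(-1)^rh_{j,r+s+1},\label{eq:bb}
\end{align}
together with the finite Serre relations
\begin{equation}\label{eq:fS}
\begin{aligned}
[b_{i,0},b_{j,0}]&=\delta_{\tau i,j}h_{j,0}&&(c_{ij}=0),\\
[b_{i,0},[b_{i,0},b_{j,0}]]&=4\delta_{\tau i,j}b_{i,0}-\delta_{\tau i,i}b_{j,0}\quad&&(c_{ij}=-1).
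\end{aligned}
\end{equation}
\end{dfn}

Filter $\Yi$ by $\deg h_{i,r}=\deg b_{i,r}=r$, and put $\tilde h_{i,1}=h_{i,1}-\hf h_{i,0}^2$. Given \eqref{eq:h0b}, relation \eqref{eq:h1b} is equivalent to
\begin{equation}\label{eq:shift}
[\tilde h_{i,1},b_{j,r}]=\gamma_{ij}^+b_{j,r+1}.
\end{equation}

\begin{thm}[{\cite[Corollary~3.8 and Proposition~3.12]{LZ24}}]\label{thm:LZ}\leavevmode
\begin{enumerate}
\item There is an isomorphism $\U(L)\to\gr\Yi$ sending $\sfh_{i,r},\sfb_{i,r}$ to the classes of $h_{i,r},b_{i,r}$.
\item If $c_{i,\tau i}=-1$, then
\[
\mathrm{Sym}_{k,l}\,[b_{i,k},[b_{i,l},b_{\tau i,r}]]=\tfrac43\,\mathrm{Sym}_{k,l}\,(-1)^k\sum_{p=0}^{k+r}3^{-p}[b_{i,l+p},h_{\tau i,k+r-p}].
\]
\end{enumerate}
\end{thm}

For part (1) in type $\mathsf A_1$, see also \cite{LWZ25b}. Part (2) will be used once, in type $\mathsf A_2$.

\section{Main results}\label{sec:main}

\subsection{A minimalistic presentation for $\Yi$}

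\begin{thm}[{\cite[Theorem~3.1]{HL26}}]\label{thm:min}
The algebra $\Yi$ is presented by the generators $h_{i,r},b_{i,r}$ for $i\in\I$, $r\in\{0,1\}$, and the following relations: \eqref{eq:hh} and \eqref{eq:h0b} for $r,s\in\{0,1\}$; \eqref{eq:h1b} and \eqref{eq:bb} for $r=s=0$; the relations \eqref{eq:fS}; in type $\mathsf A_1$ only,
\begin{equation}\label{eq:exA1}
[h_{1,1},[b_{1,1},[h_{1,1},b_{1,1}]]]=4[b_{1,1}^2,h_{1,1}];
\end{equation}
and in type $\mathsf A_2$ only,
\begin{align}
&[b_{1,1},[b_{1,1},b_{2,0}]]+[b_{2,1},[b_{2,1},b_{1,0}]]-2\{h_{1,0},b_{1,1}\}-2\{h_{2,0},b_{2,1}\}=0,\label{eq:exA2a}\\
&[[\tilde h_{1,1},b_{1,1}],b_{2,1}]-[b_{1,0},[\tilde h_{1,1},[\tilde h_{1,1},b_{2,1}]]]+\hf[\tilde h_{1,1},\{b_{1,0},b_{2,1}\}]=0.\label{eq:exA2b}
\end{align}
\end{thm}

The theorem rests on a statement about Lie algebras. Let $\fF$ be the semidirect product of $\fk$ with the free Lie algebra on the $\fk$-module $\fp z$. It is graded, with $\fF_0=\fk$, $\fF_1=\fp z$ and $\fF_2=\Lambda^2\fp$. For $r\leqslant1$ we regard $\sfh_{i,r},\sfb_{i,r}$ as elements of $\fF$.

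\begin{prop}\label{prop:cl}
The natural map $\fF\to L$ is surjective. Its kernel is the ideal generated by the following elements.
\begin{enumerate}
\item Outside types $\mathsf A_1$ and $\mathsf A_2$: the elements $[\sfh_{i,1},\sfh_{j,1}]$ for $i,j\in\I$.
\item In type $\mathsf A_1$: the element $[\sfh_{1,1},[\sfb_{1,1},[\sfh_{1,1},\sfb_{1,1}]]]$.
\item In type $\mathsf A_2$: the element $[\sfb_{1,1},[\sfb_{1,1},\sfb_{2,0}]]+[\sfb_{2,1},[\sfb_{2,1},\sfb_{1,0}]]$, together with either
\begin{itemize}
\item[(a)] the element $[[\sfh_{1,1},\sfb_{1,1}],\sfb_{2,1}]-[\sfb_{1,0},[\sfh_{1,1},[\sfh_{1,1},\sfb_{2,1}]]]$, or
\item[(b)] the two elements $[[\sfh_{i,1},\sfb_{i,1}],\sfb_{i,1}]$ for $i=1,2$.
\end{itemize}
\end{enumerate}
\end{prop}

\subsection{Embedding into Yangians}
Define
\begin{align*}
\varphi(h_{i,0})&=\xi_i-\xi_{\tau i}+\tfrac14\wp_i,\qquad\qquad\varphi(b_{i,0})=x_i^+-x_{\tau i}^-,\\
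\varphi(h_{i,1})&=\xi_{i,1}+\xi_{\tau i,1}-\xi_i\xi_{\tau i}+\hf\sum_\alpha(\alpha,\alpha_i)\{x_\alpha^+,x_{\tau\alpha}^+\}+\tfrac14\wp_i(\xi_i-\xi_{\tau i})-\tfrac14[a_i,\K_+],\\
\varphi(b_{i,1})&=x_{i,1}^++x_{\tau i,1}^--\hf\{x_i^+,\xi_{\tau i}\}+\hf\sum_\alpha\{[x_i^+,x_\alpha^+],x_{\tau\alpha}^+\}+\hf\wp_ix_i^++\hf[\K_+,x_i^+].
\end{align*}
Outside type $\mathsf A_{2n}$ the terms involving $\wp_i$ or $\K_+$ vanish, and these are the formulas of \cite{HL26}. Appendix~\ref{app} shows that they agree with those of \cite{HL26} in type $\mathsf A_{2n}$ as well.

\begin{thm}[{\cite[Theorem~3.4]{HL26}}]\label{thm:embed}\leavevmode
\begin{enumerate}
\item These formulas define an injective algebra homomorphism $\varphi:\Yi\to\Y$.
\item Its image is a right coideal subalgebra. Omitting $\varphi$ from the notation, we have
\[
\Delta(\tilde h_{i,1})=\tilde h_{i,1}\otimes1+1\otimes\tilde h_{i,1}+\tfrac1{32}\wp_i^2+\sum_\alpha(\alpha,\alpha_i+\alpha_{\tau i})(x_{\tau\alpha}^+-x_\alpha^-)\otimes x_\alpha^+.
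\]
\item The image of $\varphi$ equals $\YiJ$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm:min}}\label{sec:pf1}

\subsection{Proof of Proposition \ref{prop:cl}, Part I}\label{ssec:generic}
Surjectivity follows from Theorem~\ref{thm:Kac}(2). Form the left-hand sides of the Serre relations in $\fF$, and call them \emph{Serre elements}. They generate the kernel of $\fF\to L$. Indeed, let $\fF'$ be the quotient of $\fF$ by these elements. Theorem~\ref{thm:Kac}(2) gives a graded homomorphism $L^+\to\fF'$ whose composite with $\fF'\to L$ is the inclusion. Its image contains $\fF'_1$, and hence every component of positive degree. So $\fF'\to L$ is injective.

The Serre elements of degree at most one are already zero in $\fF$. The remaining ones belong to pairs $(p,q)$ where $p$ is black and $q$ is black or adjacent to $p$. The elements listed in Proposition~\ref{prop:cl} vanish in $L$; this is clear in case (1), and can be read off from the formulas of \S\ref{ssec:small} in cases (2) and (3). It therefore suffices to show that the ideal they generate contains the remaining Serre elements.

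The elements $[\sfh_{i,1},\sfh_{j,1}]$ span $\Lambda^2\fa$. Let $\mathcal N\subset\Lambda^2\fp$ be the $\fk$-submodule which they generate.

\begin{lem}\label{lem:pairs}
If $s,y\in\fp$ commute and $s$ is semisimple, then $s\wedge y\in\mathcal N$.
\end{lem}

\begin{proof}
The space $\mathcal N$ is $K$-stable, so we may assume that $s\in\fa$. By \eqref{eq:aby}, the centralizer of $s$ in $\fp$ is spanned by $\fa$ and the $y_\alpha$ with $\alpha(s)=0$. For such $\alpha$ we have $b_\alpha\cdot(s\wedge\rho)=-\alpha(\rho)\,s\wedge y_\alpha$.
\end{proof}

Assume that $\g$ is not of type $\mathsf A_1$ or $\mathsf A_2$, and let $p$ be black. Applying the lemma to $s=E_p+F_p$ and $s=E_p-F_p$ gives
\begin{equation}\label{eq:pairs}
E_p\wedge y\in\mathcal N\quad\text{whenever $y\in\fp$ commutes with $E_p$ and $F_p$.}
\end{equation}
If $q\ne p$ is black, then $a_{pq}=0$ by (P). The Serre element is $E_p\wedge E_q$, and it lies in $\mathcal N$ by \eqref{eq:pairs}.

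If $q$ is adjacent to $p$, the Serre element is $E_p\wedge[E_p,E_q]$. Choose a second neighbor $t$ of $p$, and put $y=[E_t,[E_q,E_p]]\in\fp$. By (P),
\[
[H_p,y]=(-1-1+2)y=0,\qquad[F_p,y]=-[E_t,E_q]=0.
\]
Hence $[E_p,y]=0$ by $\mathfrak{sl}_2$-theory, and $E_p\wedge y\in\mathcal N$ by \eqref{eq:pairs}. Acting by $F_t\in\fk$, we find that $\mathcal N$ contains
\[
E_p\wedge[F_t,y]=a_{tp}\,E_p\wedge[E_p,E_q].
\]
Since $a_{tp}\ne0$, this proves case (1).

\subsection{Proof of Proposition \ref{prop:cl}, Part II}\label{ssec:small}
An ideal which contains a sum of eigenvectors of some $\ad x$, with distinct eigenvalues, contains each summand. We use this repeatedly. Write $\sfh=\sfh_{1,1}$.

\smallskip\noindent\emph{Type $\mathsf A_1$.}
The two affine generators are $P,Q=(\xi_1\pm\sqrt{-1}\,y_{\alpha_1})z$. They have opposite nonzero weights under $\fk$. We have $\sfh=P+Q$, and $\sfb_{1,1}$ is proportional to $P-Q$. So the element in (2) is a nonzero multiple of
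\[
(\ad P+\ad Q)(\ad P-\ad Q)[P,Q]=(\ad P)^3Q+(\ad Q)^3P.
\]
The two summands are the Serre elements, and their weights are distinct. This proves case (2).

\smallskip\noindent\emph{Type $\mathsf A_2$.}
Let $E_{kl}$, $0\leqslant k,l\leqslant2$, be the matrix units for the basis
\[
\tfrac1{\sqrt2}(1,0,1),\qquad\tfrac1{\sqrt2}(1,0,-1),\qquad(0,1,0)
\]
of $\mathbb C^3$. In this basis $\omega$ is conjugation by $\mathrm{diag}(1,-1,-1)$. Put $P_k=E_{0k}z$ and $Q_k=E_{k0}z$ for $k=1,2$. Then $\ad\K$ acts by $2$ on the $P_k$ and by $-2$ on the $Q_k$. Moreover $\sfh=\sfh_{2,1}=P_1+Q_1$ and
\[
\sfb_{1,0}=\sqrt2E_{12},\qquad\sfb_{2,0}=-\sqrt2E_{21},\qquad\sfb_{1,1}=\sqrt2P_2,\qquad\sfb_{2,1}=\sqrt2Q_2.
\]
The affine generators are $P_1,E_{12},Q_2$. Up to sign, the Serre elements to be obtained are
\[
[P_1,P_2],\qquad[Q_1,Q_2],\qquad[P_1,[P_1,Q_2]],\qquad[Q_2,[Q_2,P_1]].
\]
The first element in (3) equals $2\sqrt2\,([P_1,P_2]+[Q_1,Q_2])$, which gives the first two. For the other two we use $D=\ad E_{21}$. It sends $P_2\mapsto-P_1$ and $Q_1\mapsto Q_2$, and kills $P_1$ and $Q_2$.

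Consider (a). Since $[E_{12},\sfh]=-P_2$ and $[E_{12},Q_2]=Q_1$, the given element equals
\[
2[P_1,W]+2[Q_1,W],\qquad W=2[P_2,Q_2]-[P_1,Q_1].
\]
Both summands lie in the ideal. From $DW=-3[P_1,Q_2]$ and $D^2W=0$ we get
\[
D[P_1,W]=-3[P_1,[P_1,Q_2]],\qquad D^2[Q_1,W]=6[Q_2,[Q_2,P_1]].
\]

Consider (b). Modulo the first two Serre elements, the given elements are $2[P_2,[P_2,Q_1]]$ and $2[Q_2,[Q_2,P_1]]$. Finally, $D^3[P_2,[P_2,Q_1]]=6[P_1,[P_1,Q_2]]$. This completes the proof of Proposition~\ref{prop:cl}.\qed

\subsection{Degrees zero and one}
Let $\cA$ be the filtered algebra with the generators of Theorem~\ref{thm:min} and only its relations of degree at most one. Thus we omit $[h_{i,1},h_{j,1}]=0$ and \eqref{eq:exA1}--\eqref{eq:exA2b}. The next lemma is the low-degree part of \cite[Proposition~2.7]{LZ24}; we include a proof.

\begin{lem}\label{lem:low}
There is a surjective homomorphism $\U(\fF)\to\gr\cA$ sending $\sfh_{i,r},\sfb_{i,r}$ to the classes of $h_{i,r},b_{i,r}$ for $r=0,1$.
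\end{lem}

\begin{proof}
Deleting the anticommutators from the relations of $\cA$ defines a graded Lie algebra $\fL$, and $\U(\fL)$ maps onto $\gr\cA$. By Theorem~\ref{thm:LZ}(1) we have a map $\fL\to L$, and it is onto in degrees zero and one. It suffices to show that it is bijective in these degrees, since the inverse then extends to a surjection $\fF\to\fL$.

The left side of \eqref{eq:bb} for $r=s=0$ is symmetric in $i,j$, so $h_{i,1}=h_{\tau i,1}$. Hence the $h_{i,0}$ and the $h_{i,1}$ span spaces of dimensions at most $\dim(\h\cap\fk)$ and $\dim\fa$. We must show that these spaces have codimension at most $|\Phi^+|$ in $\fL_0$ and $\fL_1$.

Filter $\fL$ by the number of letters $b$, and let $e_i,m_i$ be the symbols of $b_{i,0},b_{i,1}$. By \eqref{eq:fS}, the $e_i$ satisfy the Serre relations of $\g$. So they generate a Lie algebra of dimension at most $|\Phi^+|$. This settles degree zero.

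In degree one, we must bound the dimension of the module $M$ generated by the $m_i$ under the operators $\ad e_i$, which we write as $e_i$. Relation \eqref{eq:bb} gives $e_im_j=-e_jm_i$. By \eqref{eq:h1b}, a combination of the $h_{k,1}$ corresponding to $\rho$ acts by $e_i\mapsto m_i$. Applying it to the Serre relations, we obtain
\begin{equation}\label{eq:M}
e_im_j=0\quad(c_{ij}\geqslant0),\qquad e_i^2m_j=e_ie_jm_i=0\quad(c_{ij}=-1).
\end{equation}
Let $M_\beta$ be the span of the $e_{i_1}\cdots e_{i_k}m_j$ with $\alpha_{i_1}+\dots+\alpha_{i_k}+\alpha_j=\beta$. The bound $\dim M\leqslant|\Phi^+|$ follows from two claims, which we prove together by induction on the height of $\beta$:
\begin{itemize}
\item[(i)] if $\beta,\beta-\alpha_i\in\Phi^+$, then $M_\beta=e_iM_{\beta-\alpha_i}$;
\item[(ii)] if $\beta\notin\Phi^+$, then $M_\beta=0$.
\end{itemize}

For (i), suppose that also $\beta-\alpha_j\in\Phi^+$ with $j\ne i$. Then $(\beta,\alpha_i)=(\beta,\alpha_j)=1$. If $c_{ij}=-1$, this forces $\beta=\alpha_i+\alpha_j$, and $e_jm_i=-e_im_j$. If $c_{ij}=0$, then $\beta-\alpha_i-\alpha_j\in\Phi^+$ and $e_jM_{\beta-\alpha_j}=e_je_iM_{\beta-\alpha_i-\alpha_j}\subset e_iM_{\beta-\alpha_i}$.

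For (ii), we need $e_iM_\gamma=0$ when $\gamma=\beta-\alpha_i\in\Phi^+$. Here $(\gamma,\alpha_i)\geqslant0$. By \eqref{eq:M} we may assume that $\gamma=\delta+\alpha_j$ with $\delta\in\Phi^+$, so that $M_\gamma=e_jM_\delta$. There are three cases.
\begin{itemize}
\item Let $c_{ij}=0$. Then $(\delta,\alpha_i)\geqslant0$, so $e_ie_jM_\delta=e_je_iM_\delta=0$.
\item Let $c_{ij}=-1$. Then $(\delta,\alpha_i)\geqslant1$. If $\delta=\alpha_i$, use \eqref{eq:M}. Otherwise $M_\delta=e_iM_\eta$ with $\eta\in\Phi^+$ and $(\eta,\alpha_j)=0$. Both $e_j$ and $e_i^2$ kill $M_\eta$, hence so does $2e_ie_je_i=e_i^2e_j+e_je_i^2$.
\item Let $j=i$. Then $(\delta,\alpha_i)=-1$. If $\delta$ is simple, use \eqref{eq:M}. Otherwise $M_\delta=e_kM_\eta$ with $\eta\in\Phi^+$ and $k\ne i$. If $c_{ik}=0$, then $e_i^2e_kM_\eta=e_ke_i^2M_\eta=0$. If $c_{ik}=-1$, then $(\eta,\alpha_i)=0$, so $e_i^2e_k=(2e_ie_k-e_ke_i)e_i$ kills $M_\eta$.\qedhere
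\end{itemize}
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:min}}\label{ssec:complete}
The composite $\U(\fF)\to\gr\cA\to\gr\Yi=\U(L)$ is the natural surjection. Hence $\cA\to\Yi$ is onto in each filtered degree. Let $\cI$ be its kernel.

Let $R$ be a noncommutative polynomial of degree $d$ in the generators of $\cA$. Its part of degree $d$ defines an element $\bar R\in\U(\fF)$. We call a set $\cR$ of such polynomials \emph{complete} if its members vanish in $\Yi$ and the $\bar R$ generate the kernel of $\U(\fF)\to\U(L)$.

\begin{lem}\label{lem:descent}
If $\cR$ is complete, then $\cI\cap\cA_{\leqslant d}$ lies in the ideal of $\cA$ generated by the members of $\cR$ of degree at most $d$.
\end{lem}

\begin{proof}
Let $X\in\cI\cap\cA_{\leqslant d}$. Lift its class in $\gr_d\cA$ to $\U(\fF)_d$. The lift vanishes in $\U(L)$, so it is a sum of homogeneous products $u\bar Ru'$ of degree $d$. Subtracting the corresponding products in $\cA$ from $X$ leaves an element of $\cI\cap\cA_{\leqslant d-1}$. Now use induction on $d$.
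\end{proof}

It remains to show that the relations omitted from $\cA$ form a complete set. Their leading parts generate the kernel by Proposition~\ref{prop:cl}, so we need only check that \eqref{eq:exA1}--\eqref{eq:exA2b} hold in $\Yi$. We do this as in \cite{HL26}. In types $\mathsf A_1$ and $\mathsf A_2$, put
\[
b_{i,2}=(\gamma_{ii}^+)^{-1}[\tilde h_{i,1},b_{i,1}],\qquad Z_i=[b_{i,2},b_{i,1}]-b_{i,1}^2.
\]
In type $\mathsf A_2$, put also
\[
S_i=[b_{i,1},[b_{i,1},b_{\tau i,0}]]-2\{h_{i,0},b_{i,1}\}.
\]
By \eqref{eq:shift} and \eqref{eq:bb}, we have $Z_i=\delta_{\tau i,i}h_{i,3}$ in $\Yi$. Relation \eqref{eq:exA1} reads $[h_{1,1},Z_1]=0$, so it holds. By the same two relations, the left side of \eqref{eq:exA2b} equals
\[
\big[\tilde h_{1,1},\,[b_{1,1},b_{2,1}]-[b_{1,0},b_{2,2}]+\hf\{b_{1,0},b_{2,1}\}\big]=-2[\tilde h_{1,1},h_{2,2}]=0.
\]
Finally, Theorem~\ref{thm:LZ}(2), \eqref{eq:h0b} and \eqref{eq:h1b} give
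\[
[b_{i,1},[b_{i,1},b_{\tau i,0}]]=\tfrac43[h_{\tau i,1},b_{i,1}]+\tfrac49[h_{\tau i,0},b_{i,2}]=2\{h_{i,0},b_{i,1}\}.
\]
Thus $S_1=S_2=0$ in $\Yi$, which gives \eqref{eq:exA2a}. Theorem~\ref{thm:min} follows from Lemma~\ref{lem:descent}.\qed

\medskip
For the next section we record that the following set is complete. In type $\mathsf A_2$ it corresponds to option (b) of Proposition~\ref{prop:cl}.
\begin{equation}\label{eq:R}
\cR=\begin{cases}
\{[h_{1,1},Z_1]\}&\text{in type }\mathsf A_1,\\
\{S_1,S_2,Z_1,Z_2\}&\text{in type }\mathsf A_2,\\
\{[h_{i,1},h_{j,1}]\mid i\ne j\}&\text{otherwise.}
\end{cases}
\end{equation}

\section{Proof of Theorem \ref{thm:embed}}\label{sec:pf2}

\subsection{The relations of degree at most one}
For $a\in\fa$, put
\[
V(a)=\tfrac14\sum_\alpha\alpha(a)\{x_\alpha^+,x_{\tau\alpha}^+\},\qquad\cH(a)=T(a)+V(a)-\tfrac14[a,\K_+].
\]
The definition of $\varphi$ gives
\begin{equation}\label{eq:H}
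\varphi(h_{i,1})-\hf\varphi(h_{i,0})^2=\cH(a_i)-\tfrac1{32}\wp_i^2.
\end{equation}
The next lemma is a uniform version of two computations in \cite[\S5]{HL26}.

\begin{lem}\label{lem:H}
For $a\in\fa$ we have $\cH(a)\in B(a)+\U(\fk)$ and $[\cH(a),b_{\alpha_i}]=\alpha_i(a)\varphi(b_{i,1})$.
\end{lem}

\begin{proof}
We have $-[a,C_\fk]=\sum_\alpha\alpha(a)(x_\alpha^+x_{\tau\alpha}^+-x_{\tau\alpha}^-x_\alpha^-)$. Together with \eqref{eq:J}, this gives
\[
\cH(a)=B(a)+\tfrac14\sum_\alpha\alpha(a)b_\alpha b_{\tau\alpha}-\tfrac18[a,\K_+-\K_-].
\]
The last term lies in $[\fp,\fp]\subset\fk$, and the first assertion follows.

For the second we treat the three summands of $\cH(a)$ in turn. First, $[T(a),b_{\alpha_i}]=\alpha_i(a)(x_{i,1}^++x_{\tau i,1}^-)$. Next, invariance of the Casimir tensor gives $[\Delta x_i^+,\sum_\alpha x_\alpha^+\otimes x_\alpha^-]=x_i^+\otimes\xi_i$. Applying $1\otimes\omega$, we get
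\[
\sum_\alpha x_\alpha^+\otimes[x_{\tau i}^-,x_{\tau\alpha}^+]=\sum_\alpha[x_i^+,x_\alpha^+]\otimes x_{\tau\alpha}^+-x_i^+\otimes\xi_{\tau i}.
\]
Applying $\ad a\otimes1$ to this identity yields the second equality in
\begin{align*}
[V(a),b_{\alpha_i}]&=\hf\sum_\alpha\alpha(a)\Big(\{x_\alpha^+,[x_{\tau i}^-,x_{\tau\alpha}^+]\}-\{[x_i^+,x_\alpha^+],x_{\tau\alpha}^+\}\Big)\\
&=\hf\alpha_i(a)\Big(\sum_\alpha\{[x_i^+,x_\alpha^+],x_{\tau\alpha}^+\}-\{x_i^+,\xi_{\tau i}\}\Big).
\end{align*}
Lastly, the part of positive height in $[\K,b_{\alpha_i}]=0$ reads $[\K_+,b_{\alpha_i}]=-\wp_ix_i^+$. Hence
\[
[[a,\K_+],b_{\alpha_i}]=-\alpha_i(a)\big(\wp_ix_i^++[\K_+,y_{\alpha_i}]\big)=-2\alpha_i(a)\big(\wp_ix_i^++[\K_+,x_i^+]\big).
\]
Combining the three brackets finishes the proof.
\end{proof}

Only even heights occur in $\varphi(h_{i,r})$, and only odd heights in $\varphi(b_{i,r})$. Moreover $\varphi(h_{i,1})\in\Y^0+\Y_{>0}$, and
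\begin{equation}\label{eq:v}
\varphi(b_{i,1})=x_{\tau i,1}^-+v_i+(\text{heights}\geqslant3),\qquad v_i=x_{i,1}^+-\hf\{x_i^+,\xi_{\tau i}\}+\hf\wp_ix_i^+.
\end{equation}

\begin{lem}\label{lem:A}
The formulas for $\varphi$ define a homomorphism $\cA\to\Y$.
\end{lem}

\begin{proof}
The relations of degree zero hold in $\fk$ by Theorem~\ref{thm:LZ}(1). They are unaffected by the constants $\frac14\wp_i$, because $\wp_{\tau i}=-\wp_i$, and $\wp_i=0$ when $c_{i,\tau i}=0$. All weights occurring in $\cH(a)$ are fixed by $\tau$, so $\cH(a)$ commutes with the $\varphi(h_{i,0})$. With \eqref{eq:H} and Lemma~\ref{lem:H}, this gives the degree-one cases of \eqref{eq:hh}, \eqref{eq:h0b} and \eqref{eq:h1b}.

It remains to treat \eqref{eq:bb} for $r=s=0$. Let $X$ be the difference of the images of its two sides. Only even heights $\geqslant-2$ occur in $X$, and the component of height $-2$ vanishes by \eqref{eq:Yxx}. The component of height zero of $[\varphi(b_{i,1}),\varphi(b_{j,0})]$ is
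\[
[x_{\tau i,1}^-,x_j^+]-[v_i,x_{\tau j}^-]=-\delta_{\tau i,j}\big(\xi_{i,1}+\xi_{j,1}-\xi_i\xi_j+\hf\wp_i\xi_i\big)-\hf c_{ij}\{x_i^+,x_{\tau j}^-\}.
\]
Adding the same expression with $i$ and $j$ exchanged gives the component of height zero of the right side of \eqref{eq:bb}. Thus $X\in\Y_{>0}$.

By Lemma~\ref{lem:H}, we can write $X=u_0+\sum_lu_lB(y_l)$, where the $y_l$ form a basis of $\fp$ and $u_0,u_l\in\U(\fk)$. Suppose that $X\ne0$. Its leading term in $\U(\g[z])$ is $\sum_lu_l(y_lz)$, or $u_0$ if all the $u_l$ vanish. In either case it is fixed by $\check\omega$. But it involves only positive heights, and $\check\omega$ reverses heights. This contradiction shows that $X=0$.
\end{proof}

\subsection{The remaining relations modulo positive height}

\begin{lem}\label{lem:pos}
For the set $\cR$ in \eqref{eq:R}, we have $\varphi(\cR)\subset\Y_{>0}$.
\end{lem}

\begin{proof}
Outside types $\mathsf A_1$ and $\mathsf A_2$ this is immediate, since $\varphi(h_{i,1})\in\Y^0+\Y_{>0}$ and $\Y^0$ is commutative.

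In those two types, fix $i$ and put $j=\tau i$ and $f_r=x_{j,r}^-$. Write $x\circ y=\hf\{x,y\}+\hf\wp_i[x,y]$. This is $\hf\{x,y\}$ in type $\mathsf A_1$, and $xy$ or $yx$ in type $\mathsf A_2$. Then $v_i=x_{i,1}^+-\xi_j\circ x_i^+$. The component of height two of $\cH(\rho)$ is $\hf(x_1^+)^2$ in type $\mathsf A_1$ and $x_2^+x_1^+$ in type $\mathsf A_2$. Hence
\begin{gather*}
\varphi(b_{i,2})=[\cH(\rho),\varphi(b_{i,1})]=-f_2+v_i'+(\text{odd heights}\geqslant3),\\
v_i'=x_{i,2}^+-\xi_j\circ x_{i,1}^++\xi_{j,1}\circ x_i^+.
\end{gather*}

\emph{The element $Z_i$.} The component of height $-2$ of $\varphi(Z_i)$ is $-[f_2,f_1]-f_1^2$, which vanishes by \eqref{eq:Yxx}. Its component of height zero is $[v_i',f_1]+[v_i,f_2]-\{v_i,f_1\}$. By \eqref{eq:Yhx}, modulo $\delta_{ij}\Y^0$ we have
\[
[v_i',f_1]\equiv2f_1\circ x_{i,1}^+-\big(2f_2+\{\xi_j,f_1\}\big)\circ x_i^+,\qquad[v_i,f_2]\equiv2f_2\circ x_i^+.
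\]
Also $\{v_i,f_1\}=2f_1\circ x_{i,1}^+-\{\xi_j,f_1\}\circ x_i^+$. In type $\mathsf A_2$ this holds because $f_1$ commutes with the $x_{i,r}^+$, and in type $\mathsf A_1$ because $[\xi_j,[x_i^+,f_1]]=0$. Therefore $\varphi(Z_i)\in\delta_{ij}\Y^0+\Y_{>0}$. This proves the lemma for $[h_{1,1},Z_1]$ in type $\mathsf A_1$ and for $Z_1,Z_2$ in type $\mathsf A_2$.

\emph{The element $S_i$ in type $\mathsf A_2$.} The component of height $-3$ of $\varphi(S_i)$ vanishes by \eqref{eq:YS}. Put $\kappa=\hf(\wp_i-1)$, so that $v_i=x_{i,1}^++(\kappa-\xi_j)x_i^+$. Then
\[
[v_i,x_i^-]=\xi_{i,1}+(\kappa-\xi_j)\xi_i-x_i^-x_i^+,\qquad[v_i,f_1]=2f_1x_i^+.
\]
The component of height $-1$ of $\varphi([b_{i,1},[b_{i,1},b_{j,0}]])$ is therefore
\begin{align*}
\big[\xi_{j,1}+2[v_i,x_i^-],f_1\big]-\big[[v_i,f_1],x_i^-\big]
&=\big[\xi_{j,1}+2\xi_{i,1}+2(\kappa-\xi_j)\xi_i,\,f_1\big]-2f_1\xi_i\\
&=f_1(4\xi_i-4\xi_j+\wp_i+6).
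\end{align*}
The last step uses $[T(\xi_j+2\xi_i),f_1]=0$, $\xi_if_1=f_1(\xi_i+1)$ and $\xi_jf_1=f_1(\xi_j-2)$. The result equals $2\{\varphi(h_{i,0}),f_1\}$, so $\varphi(S_i)\in\Y_{>0}$.
\end{proof}

\subsection{The reflection argument}\label{ssec:reflection}
Write $2\rho=\sum_i\mu_i^2\xi_i$ with $\mu_i=\mu_{\tau i}>0$. Put $e=\sum_i\mu_ix_i^+$ and $f=\sum_i\mu_ix_i^-$. Then $(e,2\rho,f)$ is a principal $\mathfrak{sl}_2$-triple, and $e-f=\sum_i\mu_ib_{\alpha_i}$ lies in $\fk$. Define
\[
w=\exp\big(\tfrac\pi2\ad(e-f)\big).
\]
On $\g$ it sends $e,\rho,f$ to $-f,-\rho,-e$. In particular it preserves $\fa$, the centralizer of $\rho$ in $\fp$. In types $\mathsf A_1$ and $\mathsf A_2$, the inner automorphisms $w$ and $\omega$ agree on the principal triple, so $w=\omega$ by Schur's lemma.

The derivation $\ad(e-f)$ is locally finite on $\U(\fF)$ and on $\U(\g[z])$. Local finiteness of an operator passes from the associated graded space to the filtered space. So the same formula defines filtered automorphisms $w$ of $\Y$ and, by Lemma~\ref{lem:low}, of $\cA$; in $\cA$ we read $e-f$ as $\sum_i\mu_ib_{i,0}$. These automorphisms commute with $\varphi$ and with $\U(\fF)\to\gr\cA$. They preserve all two-sided ideals. Since $w\rho=-\rho$, we have $w(\Y_{>0})=\Y_{<0}$.

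\begin{lem}\label{lem:reflection}
We have $\varphi(\cI)=0$.
\end{lem}

\begin{proof}
Let $\cR_d$ be the span of the members of \eqref{eq:R} of degree $d$. By Lemma~\ref{lem:descent}, it suffices to show that $\varphi(\cR_d)=0$ for all $d$. We use induction on $d$. By the same lemma, we may assume that $\varphi$ kills $\cI\cap\cA_{\leqslant d-1}$.

The space $\bar\cR_d\subset\fF_d$ of leading parts is $w$-stable. Indeed, in types $\mathsf A_1$ and $\mathsf A_2$ the automorphism $w$ acts on $\fF_d$ by $(-1)^d$, and in the other types $\bar\cR_d$ is $\Lambda^2\fa$ or zero. So for $R\in\cR_d$ there is $R'\in\cR_d$ with
\[
wR-R'\in\cI\cap\cA_{\leqslant d-1}.
\]
Hence $w\varphi(R)=\varphi(R')$. By Lemma~\ref{lem:pos}, the left side lies in $\Y_{<0}$ and the right side in $\Y_{>0}$. Therefore $\varphi(R)=0$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:embed}}
By Lemma~\ref{lem:reflection}, $\varphi$ descends to a filtered homomorphism $\Yi\to\Y$. The map $\gr\varphi:\U(L)\to\U(\g[z])$ sends each Lie generator $\sfh_{i,r},\sfb_{i,r}$, $r\leqslant1$, to itself plus a scalar. The same then holds for every element of $L$. By the classical PBW theorem $\gr\varphi$ is injective, and so is $\varphi$. This proves (1).

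By \eqref{eq:H} and Lemma~\ref{lem:H}, the image of $\varphi$ is generated by $\fk$ and $\cH(\fa)$. From \eqref{eq:DT} we get
\[
\Delta\cH(a)=\cH(a)\otimes1+1\otimes\cH(a)+\sum_\alpha\alpha(a)\,b_{\tau\alpha}\otimes x_\alpha^+.
\]
Together with \eqref{eq:H}, this proves (2).

By Lemma~\ref{lem:H} again, the image is generated by $\fk$ and $B(\fa)$. Since $B$ is $\fk$-equivariant and $\fp=\fa+[\fk,\fa]$, the image is $\YiJ$. This proves (3).\qed

\appendix

\section{The formulas in type $\mathsf A_{2n}$}\label{app}

This appendix only translates notation. For $\alpha=\ve_k-\ve_l$ with $k<l$, the normalization of the root vectors gives
\[
x_\alpha^+\otimes x_{\tau\alpha}^+=-x_\alpha^+\otimes\omega(x_\alpha^-)=(-1)^{l-k-1}\me_{kl}\otimes\me_{l'k'}.
\]

In \cite{HL26}, the last two terms of $\varphi(h_{i,1})$ appear as $\hf\Theta_i$, where
\[
\Theta_i=\Theta_{\tau i}=\hf\wp_i(\xi_i-\xi_{\tau i})-\theta_i+\theta_{i+1}\qquad(i\leqslant n).
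\]
Here $\theta_{n+1}=0$, and $\theta_k=[x_\beta^+,x_{\tau\beta}^+]$ with $\beta=\ve_k-\ve_{n+1}$ for $k\leqslant n$. We have $\theta_k=(-1)^{n-k}\me_{kk'}$. Thus $\K_+=\sum_k\theta_k$ and $[a_i,\K_+]=2(\theta_i-\theta_{i+1})$, and the two formulas agree.

In the formula of \cite{HL26} for $\varphi(b_{i,1})$, the term $\hf[\K_+,x_i^+]$ is absent. Instead, $\hf\{[x_i^+,x_\alpha^+],x_{\tau\alpha}^+\}$ is replaced by $[x_i^+,x_\alpha^+]x_{\tau\alpha}^+$ for $\alpha=\ve_k-\ve_i$, and by the opposite product for $\alpha=\ve_{i+1}-\ve_k$. These are the only roots that contribute. The replacement adds one half of
\[
\sum_{k<i}(-1)^{i-k}[\me_{k,i+1},\me_{i'k'}]-\sum_{k>i+1}(-1)^{k-i}[\me_{ik},\me_{k',(i+1)'}].
\]
Only $k=n+1$ gives a nonzero bracket. The expression equals $(-1)^{n-i}\me_{i,(i+1)'}$ for $i<n$, equals $(-1)^{n-i}\me_{i',i+1}$ for $i>n+1$, and vanishes for $i=n,n+1$. In each case this is $[\K_+,x_i^+]$, so these formulas agree as well.

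\end{document}
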